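# Vector rogue waves for all times in spin-1 Bose–Einstein condensates with spin-orbit coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the non-integrable Gross–Pitaevskii system of a spin-1 condensate with Raman-induced spin-orbit coupling (SOC) has exact rogue-wave (RW) solutions that follow the multiscale prediction for all times. For a background of small amplitude $\epsilon$, the error is $O(\epsilon^2)$ on the whole $(x,t)$ plane, up to a spatially uniform phase. The carrier may be smooth or striped; it must have positive effective mass and satisfy a Landau-type condition. The envelope is an Akhmediev breather with any number of synchronized modes. As its period grows, it approaches the Peregrine soliton or a higher-order RW. The solutions focus once and then stay near the background forever, although that background is modulationally unstable. For striped RWs, we include the cross-phase modulation that a linear superposition of smooth RWs omits.

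*Keywords*: spin-orbit coupling, Bose–Einstein condensates, rogue waves, modulational instability, global-in-time approximation

## 1. Introduction

A rogue wave (RW) rises from a quiet background and then returns to it. Its standard models are solutions of the integrable nonlinear Schrödinger (NLS) equation: the Peregrine soliton [1], the Akhmediev breather [2] and their higher-order versions [3]. The Peregrine soliton has also been observed in a Bose–Einstein condensate (BEC) [4].

BECs with Raman-induced spin-orbit coupling (SOC) are not integrable, but they reduce to the NLS equation at small amplitude [5,6]. He, Li, Lin and Malomed [7] used this reduction to obtain smooth, striped and higher-order RWs in the spin-1 system. Their solutions are formal approximations, compared with simulations over finite times. This leaves open whether the system has true solutions that stay near the background both before and after one rogue event.

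The rigorous theory of the NLS approximation [8] has been extended to the Peregrine soliton [9,10]. Most recently, Schneider and Thorin [11] treated Akhmediev breathers in the cubic Klein–Gordon equation. They obtained an error $O(\epsilon^2)$ on intervals $0\le t\le T_0\epsilon^{-2}$, with a constant depending on $T_0$. Modulational instability prevents such Gronwall estimates from passing times of order $\epsilon^{-2}\ln(1/\epsilon)$. For the Dysthe equation, Andrade [12] identifies the breather with the unstable manifold of the background, but that solution need not return to the background.

Here we prove an $O(\epsilon^2)$ error bound for **all** $t\in\mathbb R$, modulo a global phase, in the system of [7]. The result covers smooth and striped RWs of positive effective mass, with arbitrarily many unstable modes.

The underlying picture comes from work on persistent homoclinic orbits [13], and especially on orbits homoclinic to centre manifolds in conservative or reversible equations [14–16]. We implement it by combining energy estimates with topological shooting, as in [17]. The nondegeneracy proof uses squared eigenfunctions, which were applied to Akhmediev breathers in [18,19]. The new steps are an estimate that is uniform both in time and in the singular limit $\epsilon\to0$, and the nondegeneracy of multi-mode breathers, also under non-integrable cross-phase modulation.

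Section 2 presents the model and its reduction. Section 3 describes the RWs and states the theorem, which is proved in Sec. 4. Section 5 concludes. Two appendices contain the required facts about the envelope equation.

## 2. The model and its reduction

In the units of [7], the untrapped spinor $\psi=(\psi_{+1},\psi_0,\psi_{-1})^T$ obeys

$$
i\psi_t=h(-i\partial_x)\psi+2\,\partial W/\partial\bar\psi, \tag{1}
$$

$$
h(p)=\frac{p^2}{2}+\begin{pmatrix}\gamma p-\delta&\Omega&0\\ \Omega&-\Delta&\Omega\\0&\Omega&\delta-\gamma p\end{pmatrix},\qquad
4W=(c_0+c_2)|\psi|^4-c_2|2\psi_{+1}\psi_{-1}-\psi_0^2|^2 .
$$

Here $\gamma\ne0$ is the SOC strength, $\Omega\neq0$ the Raman coupling, $\delta$ the detuning and $\Delta$ the quadratic Zeeman coefficient. The tridiagonal matrix $h(p)$ has simple eigenvalues. Let $\omega(p)$ be the lowest one, and let $\xi(p)$ be its real unit eigenvector with $\xi_0>0$. Put $v=\omega'(k)$ and $P=\omega''(k)$.

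A *smooth* carrier has one momentum $k$. A *striped* carrier has two momenta $\pm k$, with $k>0$, $\delta=0$ and $v=0$. In that case $\xi(-p)=\Pi\xi(p)$, where $\Pi$ exchanges the components $\pm1$. A Galilean boost removes $\delta$, so pairs $\delta/\gamma\pm k$ at nonzero detuning are included. We assume the Landau-type condition

$$
P>0,\qquad \omega(p)>\omega(k)+v(p-k)\quad\text{unless $p$ is a carrier momentum.} \tag{2}
$$

For the smooth RW displayed in figure 2 of [7], $\gamma=\Omega=\Delta=1$, and (2) holds for every $k$. Indeed, $\omega(p)=p^2/2-\ell(p-\delta)$, where $\ell(u)\ge2$, $|\ell'|\le1$, and the characteristic equation reads $u^2=f(\ell):=\ell^2-2-2/(\ell-1)$. Since $f'>4$ and $f''\ge-2$, we have $\ell''=(2-f''\ell'^2)/f'<1$. Thus $\omega''>0$ everywhere.

With $\xi=\xi(k)$, define the self- and cross-interaction coefficients

$$
\begin{aligned}
g_1&=c_0+c_2-c_2(2\xi_{+1}\xi_{-1}-\xi_0^2)^2,\\
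g_2&=(c_0+c_2)\big[1+(2\xi_{+1}\xi_{-1}+\xi_0^2)^2\big]-2c_2(\xi_{+1}^2+\xi_{-1}^2-\xi_0^2)^2 .
\end{aligned}
$$

Direct expansion gives

$$
\frac1{2\pi}\int_0^{2\pi}4W(a\xi e^{i\phi}+b\,\Pi\xi e^{-i\phi})\,d\phi=g_1(|a|^4+|b|^4)+2g_2|a|^2|b|^2. \tag{3}
$$

We set

$$
(S,\nu)=(-g_1,\,1)\ \ \text{(smooth)},\qquad (S,\nu)=\Big(-\frac{g_1+g_2}2,\ \frac{g_1-g_2}{g_1+g_2}\Big)\ \ \text{(striped)},
$$

and assume $S>0$. The substitution

$$
\psi=\epsilon\sqrt{P/S}\,e^{-i\mu t}U(X,T),\quad X=\epsilon(x-vt),\quad T=P\epsilon^2t,\quad \mu=\omega(k)-vk-P\epsilon^2 \tag{4}
$$

turns (1), without approximation, into

$$
iU_T=E'(U),\qquad E(U)=\tfrac12\|U\|_\epsilon^2+Q(U),\qquad Q(U)=\frac1S\int_0^L W(U)\,dX. \tag{5}
$$

Here $L$ is the envelope period. Gradients refer to $\langle u,w\rangle=\operatorname{Re}\int_0^Lu^\dagger w\,dX$, whose norm is $\|\cdot\|$, and

$$
\|U\|_\epsilon^2=\langle(H+1)U,U\rangle,\qquad H=\frac{h(p)-\omega(k)-v(p-k)}{P\epsilon^2}\bigg|_{p=-i\epsilon\partial_X}\ge0 .
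$$

The phase space $\mathcal X$ consists of the $H^1_{\rm loc}$ spinors with $U(X+L)=e^{ikL/\epsilon}U(X)$. In the striped case we restrict $\epsilon$ to the sequence defined by $kL/(\pi\epsilon)\in\mathbb N$, and we also impose $U(X)=\Pi U(-X)$.

As usual for one-dimensional cubic Schrödinger systems, (5) defines a global continuous flow on $\mathcal X$. The flow preserves smoothness and conserves $E$ and $\|U\|^2$. It is reversed by

$$
(RU)(X)=\overline{U(-X)},
$$

which conjugates the Fourier coefficients. Thus $U(0)=RU(0)$ implies $U(-T)=RU(T)$.

For an $L$-periodic scalar $a=\sum_q\hat a_qe^{iqX}$, write $\check a(X)=a(-X)$. The leading multiscale ansatz is

$$
J_0a=\xi e^{ikX/\epsilon}a\ \ \text{(smooth)},\qquad J_0a=\frac{\xi e^{ikX/\epsilon}a+\Pi\xi e^{-ikX/\epsilon}\check a}{\sqrt2}\ \ \text{(striped)}. \tag{6}
$$

By (3), it leads to the envelope equation

$$
ia_T=E_0'(a)=-\tfrac12a_{XX}+a-\tfrac12\big[(1+\nu)|a|^2+(1-\nu)|\check a|^2\big]a, \tag{7}
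$$

where

$$
E_0=\tfrac14\|a_X\|^2+\tfrac12\|a\|^2+Q_0,\qquad Q_0=-\tfrac18\int_0^L\big[(1+\nu)|a|^4+(1-\nu)|a|^2|\check a|^2\big]dX .
$$

If $\nu=1$, or if $a$ is even, (7) is the focusing NLS equation.

To make the reduction quantitative, fix $p_0>0$, with $p_0<k$ in the striped case. Let $\chi$ project onto the modes $|\epsilon q|\le p_0$. Define $Ja$ by applying (6) to each mode $\hat a_qe^{iqX}$ of $\chi a$, with $\xi$ replaced by $\xi(k+\epsilon q)$. Then $J^*J=\chi$, $JR=RJ$ and $HJ=J\Lambda$, where

$$
\Lambda(q)=\frac{\omega(k+\epsilon q)-\omega(k)-v\epsilon q}{P\epsilon^2}=\frac{q^2}2+O(\epsilon|q|^3),\qquad cq^2\le\Lambda(q)\le Cq^2 \tag{8}
$$

for $|\epsilon q|\le p_0$. Throughout, $c$ and $C$ are positive constants independent of $\epsilon$ and of time.

**Lemma 1.** *Let $w\in\mathcal X$, $a=J^*w$ and $w^\perp=w-Ja$. For $A$ in a bounded subset of $H^3$, and $\varphi\in H^3$,*

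$$
\|w\|_\infty+\|a\|_{H^1}+\epsilon^{-1}\|w^\perp\|\le C\|w\|_\epsilon,\qquad |Q(w)-Q_0(a)|\le C\epsilon\|w\|_\epsilon^4, \tag{9}
$$

$$
\begin{aligned}
|\langle E'(JA),w\rangle-\langle E_0'(A),a\rangle|&\le C\epsilon\|w\|_\epsilon,\\
|\langle E''(JA)J\varphi,w\rangle-\langle E_0''(A)\varphi,a\rangle|&\le C\epsilon\|\varphi\|_{H^3}\|w\|_\epsilon .
\end{aligned} \tag{10}
$$

*Proof.* Let $d(p)$ be the distance from $p$ to the carrier momenta. By (2) and the growth $\omega\sim p^2/2$, we have $H\ge c\,d(p)^2/\epsilon^2$ on the mode $e^{ipX/\epsilon}$. The Cauchy–Schwarz inequality for the Fourier series then bounds $\|w\|_\infty$.

On the orthogonal complement of the range of $J$ we have $H\ge c\epsilon^{-2}$, because there either $d(p)>p_0$ or the mode lies in an upper band. Together with (8) and $\|w\|_\epsilon^2=\langle(\Lambda+1)a,a\rangle+\|w^\perp\|_\epsilon^2$, this proves the first part of (9).

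Next, $|\xi(k+\epsilon q)-\xi(k)|\le C\epsilon|q|$ gives $\|w-J_0a\|\le C\epsilon\|w\|_\epsilon$. Hence $Q(w)=Q(J_0a)+O(\epsilon\|w\|_\epsilon^4)$. In the smooth case $Q(J_0a)=Q_0(a)$. In the striped case, by (3), their difference consists of integrals of quartic expressions in $a,\check a$ multiplied by $e^{\pm2ikX/\epsilon}$ or $e^{\pm4ikX/\epsilon}$. One integration by parts bounds these by $C\epsilon\|a\|_{H^1}^4$. This proves (9).

By polarization, the quartic estimate also holds for the associated symmetric four-linear forms. The nonlinear parts of (10) follow from it, using $\|J\varphi\|_\epsilon\le C\|\varphi\|_{H^1}$ and $\|(1-\chi)\varphi\|_{H^1}\le C\epsilon\|\varphi\|_{H^2}$. The linear parts follow from (8). ∎

## 3. Vector rogue waves for all times

Let $L>\pi$ with $L\notin\pi\mathbb N$, and put $q_j=2\pi j/L$. The NLS background $a=1$ has $N=\lfloor L/\pi\rfloor$ unstable wavenumbers $q_j<2$. For these, write

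$$
q_j=2\sin\beta_j,\qquad \lambda_j=\cos\beta_j>0,\qquad \sigma_j=q_j\lambda_j .
$$

Choose any nonempty set $K\subset\{1,\dots,N\}$ and any signs $z_j=\pm1$, $j\in K$. Define

$$
\Phi_j^\pm=\begin{pmatrix}e^{\pm i\beta_j/2}\\-e^{\mp i\beta_j/2}\end{pmatrix}e^{\pm(iq_jX-\sigma_jT)/2},\qquad \Phi_j=\Phi_j^-+z_j\Phi_j^+ .
$$

The corresponding multi-mode Akhmediev breather is

$$
A=1+2\sum_{j,l\in K}\Phi_{j,1}(G^{-1})_{jl}\overline{\Phi_{l,2}},\qquad G_{jl}=\frac{\Phi_j^\dagger\Phi_l}{\lambda_j+\lambda_l}. \tag{11}
$$

As recalled in Appendix A, it is an even, $L$-periodic NLS solution, so it solves (7) for every $\nu$. It satisfies $A(-T)=RA(T)$. Moreover, for some $\sigma>0$ and a constant $A_+$ with $|A_+|=1$,

$$
\|A-A_+\|_{H^3}+\|A_T\|_{H^3}\le Ce^{-\sigma T},\qquad T\ge0. \tag{12}
$$

The approximate vector RW is $\psi_A=\epsilon\sqrt{P/S}\,e^{-i\mu t}J_0A$.

**Theorem.** *For each breather (11) there is a countable set $\mathcal C\subset[q_1^2/4,\infty)\setminus\{1\}$, depending only on $A$, with the following property. Assume (2), $S>0$ and $\nu\notin\mathcal C$; the last condition is automatic for a smooth carrier. Let $\epsilon$ be sufficiently small, with $kL/(\pi\epsilon)\in\mathbb N$ for a striped carrier.*

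*(a) Equation (1) has a smooth global solution $\psi$ such that*

$$
\sup_{(x,t)\in\mathbb R^2}\big|\psi(x,t)-e^{i\theta(T)}\psi_A(x,t)\big|\le C\epsilon^2, \tag{13}
$$

*where $\theta$ is real, $\theta(0)=0$ and $|d\theta/dT|\le C\epsilon$.*

*(b) There are also solutions that satisfy (13) at $t=0$, but whose sup-norm distance from every $e^{i\vartheta}\psi_A$, $\vartheta\in\mathbb R$, is at least $c\epsilon$ at some time $0<t\le C\epsilon^{-2}\ln(1/\epsilon)$.*

The phase $\theta$ does not affect the densities of the three components. By (12), the solution in (a) stays within relative distance $O(\epsilon)$ of the background whenever $|T|\ge\sigma^{-1}\ln(1/\epsilon)$, so the rogue event never recurs. Part (b) shows that $O(\epsilon^2)$ accuracy of the initial data cannot by itself give (13). The data must be tuned, and we do this with finitely many real parameters ($2N$ for a smooth carrier).

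The rational RWs of [7] arise for large $L$. For $K=\{1\}$ and $z_1=-1$, Appendix A gives

$$
\sup_{|X|\le L/2,\ T\in\mathbb R}\left|A+1-\frac{4+8iT}{1+4X^2+4T^2}\right|\le\frac{C_0}L, \tag{14}
$$

with an absolute constant $C_0$. Choose $L$ large and then $\epsilon$ small. The theorem gives exact solutions that match the Peregrine-type RW, up to the global phase, to any prescribed relative accuracy on the whole period cell and for all times.

For $K=\{1,\dots,r\}$ and all $z_j=-1$, the central amplification is $A(0,0)=1+2\sum_{j\le r}\lambda_j$. As $L\to\infty$, $A$ converges locally uniformly to the fundamental rational RW of order $r$, whose amplification is $2r+1$. Thus (1) has non-recurrent RWs with arbitrarily large amplification.

In the striped solution, each carrier has background amplitude $\epsilon\sqrt{-P/(g_1+g_2)}$. Adding two smooth RWs, as proposed in [7], gives $\epsilon\sqrt{-P/g_1}$ instead. That sum solves the leading-order equation (7) only if $g_2=0$. For fully polarized carriers, $g_2=c_0-c_2$. This suggests why the omission was not visible in [7], whose striped example has strong SOC and $c_0=c_2$.

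## 4. Modulation instability and the proof of existence

Write $\varphi_e$ and $\varphi_o$ for the even and odd parts of $\varphi$. The linearization of (7) about $A$ is

$$
i\varphi_T=E_0''(A)\varphi=-\tfrac12\varphi_{XX}+(1-|A|^2)\varphi-2A\operatorname{Re}(\bar A\varphi_e)-2\nu A\operatorname{Re}(\bar A\varphi_o). \tag{15}
$$

On the background $A_+$, the unstable profiles are $\cos q_jX$ with $q_j^2<4$, and $\sin q_jX$ with $q_j^2<4\nu$. Their growth rates are $q_j\sqrt{1-q_j^2/4}$ and $q_j\sqrt{\nu-q_j^2/4}$, respectively. List these profiles as $u_\alpha$, $\alpha=1,\dots,n$, with wavenumbers $q_\alpha$ and rates $\sigma_\alpha$. Each gives two solutions $e^{\pm\sigma_\alpha T}e_\alpha^\pm$ of the linearization about $A_+$, where

$$
e_\alpha^\pm=A_+\big(q_\alpha^2/2\pm i\sigma_\alpha\big)u_\alpha .
$$

We take $\sigma\le\min_\alpha\sigma_\alpha$ in (12). The following nondegeneracy property is proved in Appendix B.

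**Lemma 2.** *There is a countable set $\mathcal C\subset[q_1^2/4,\infty)\setminus\{1\}$, containing all the thresholds $q_j^2/4$, such that for $\nu\notin\mathcal C$ equation (15) has solutions $\varphi_1,\dots,\varphi_n$ with these properties:*

1. *$e^{\sigma_\alpha T}\varphi_\alpha\to e_\alpha^-$ in $H^3$ as $T\to+\infty$, and $\langle A,\varphi_\alpha\rangle=0$.*
2. *No nontrivial real linear combination of the $\varphi_\alpha(0)$ is fixed by $R$.*

Fix a bounded decreasing function $\eta(T)\to0$ that dominates $e^{-\sigma T}$ and all the norms $\|e^{\sigma_\alpha T}\varphi_\alpha-e^-_\alpha\|_{H^3}$ for $T\ge0$.

**The error equation.** Put $V=JA$. Conservation of the NLS mass gives $\|A\|^2=L$, so $\|V\|^2=L+O(\epsilon^2)$. For a smooth solution $U$ of (5) near the phase orbit of $V$, let $\theta=\arg\int_0^L V^\dagger U\,dX$. Then

$$
U=e^{i\theta}(V+w),\qquad\langle w,iV\rangle=0 .
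$$

Set $a=J^*w$ and $m=\|w\|_\epsilon$. We work on an interval $[0,T_1]$ on which $m\le m_0$, where $m_0\le1$ is a small constant fixed below. The error satisfies

$$
iw_T=E'(V+w)-iV_T+\theta'(V+w)=\varrho+E''(V)w+\mathcal N+\theta'(V+w). \tag{16}
$$

Here $\varrho=E'(V)-iV_T$ is the residual, and the Taylor remainder obeys $\|\mathcal N\|\le Cm^2$ by (9). Since $iA_T=E_0'(A)$ and $iA_{TT}=E_0''(A)A_T$, estimates (10) and (12) give

$$
|\langle\varrho,u\rangle|\le C\epsilon\|u\|_\epsilon,\qquad|\langle\varrho_T,u\rangle|\le C\epsilon e^{-\sigma T}\|u\|_\epsilon\qquad(u\in\mathcal X). \tag{17}
$$

Differentiating $\langle w,iV\rangle=0$ gives $\langle iw_T,V\rangle=\langle w,iV_T\rangle$. Inserting (16), we obtain

$$
|\theta'|\le C(\epsilon+m). \tag{18}
$$

For a scalar test function $\varphi(X,T)$, pair (16) with $J\varphi$ and use (10), (17) and (18). The result is

$$
\frac d{dT}\langle a,i\varphi\rangle=\langle a,i\varphi_T-E_0''(A)\varphi\rangle-\theta'\langle A,\varphi\rangle+O\big((\epsilon+m^2)\|\varphi\|_{H^3}\big).
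$$

Define the unstable and stable coordinates

$$
y_\alpha=\langle a,ie^{\sigma_\alpha T}\varphi_\alpha\rangle,\qquad s_\alpha=\langle a,ie_\alpha^+\rangle .
$$

Using Lemma 2, $E_0''(A_+)e^+_\alpha=i\sigma_\alpha e_\alpha^+$ and $\langle A_+,e_\alpha^+\rangle=0$, we find

$$
y_\alpha'=\sigma_\alpha y_\alpha+O(\epsilon+m^2),\qquad s_\alpha'=-\sigma_\alpha s_\alpha+O(\epsilon+m^2+\eta m). \tag{19}
$$

**The energy estimate.** The next lemma shows that the finitely many coordinates $y$ control the entire error.

**Lemma 3.** *There are constants $m_0$ and $C$, independent of $T_1$ and of small $\epsilon$, such that $m\le m_0$ on $[0,T_1]$ implies*

$$
\sup_{[0,T_1]}m\le Cb,\qquad b:=\epsilon+m(0)+\sup_{[0,T_1]}|y| .
$$

*Proof.* We use the relative energy

$$
\mathcal E=E(V+w)-E(V)-\langle iV_T,w\rangle=\langle\varrho,w\rangle+\tfrac12\langle E''(V)w,w\rangle+O(m\|w\|^2). \tag{20}
$$

*Step 1: the derivative of $\mathcal E$.* The quantity $E(V+w)=E(U)$ is constant. Therefore (16) gives

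$$
\begin{aligned}
\mathcal E'&=\langle V_T,E'(V+w)-E'(V)\rangle-\langle iV_{TT},w\rangle+\theta'\langle V_T,V+w\rangle\\
&=\langle V_T,\mathcal N\rangle+\langle\varrho_T,w\rangle+\theta'\langle V_T,V+w\rangle .
\end{aligned}
$$

Because $\langle A_T,A\rangle=0$, we have $\langle V_T,V\rangle=-\langle A_T,(1-\chi)A\rangle=O(\epsilon e^{-\sigma T})$. Every term thus carries an integrable factor:

$$
|\mathcal E'|\le Ce^{-\sigma T}(\epsilon^2+m^2). \tag{21}
$$

*Step 2: bounded times.* Pair (16) with $iw$. Since $\langle iw,Hw\rangle=0$, we obtain $\big|(\|w\|^2)'\big|\le C(\epsilon^2+m^2)$. By (17) and (20), $\mathcal E+C'(\|w\|^2+\epsilon^2)$ is comparable to $\epsilon^2+m^2$ when $C'$ is large. Gronwall's inequality yields

$$
m(T)\le Ce^{CT}(\epsilon+m(0)). \tag{22}
$$

*Step 3: coercivity.* Put $u=\bar A_+a$. The polarized form of (9) gives

$$
\langle E''(JA_+)w,w\rangle=\|w^\perp\|_\epsilon^2+\langle\Lambda u,u\rangle-2\|\operatorname{Re}u_e\|^2-2\nu\|\operatorname{Re}u_o\|^2+O(\epsilon m^2).
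$$

The form in $u$ splits over the pairs $\pm q$. For $|q|$ above a fixed bound, $\Lambda\ge cq^2$ dominates the other terms. On the finitely many remaining pairs, we may replace $\Lambda$ by $q^2/2$ at a cost $O(\epsilon m^2)$. The resulting form is positive definite on the even modes with $q^2>4$ and on the odd modes with $q^2>4\nu$. No mode lies at a threshold.

Let $a_h$ be the projection of $a$ onto the complex span of $1,u_1,\dots,u_n$. The Hessian above is then at least $cm^2-C\|a_h\|^2$. Combining this with (12), (17) and (20), we obtain

$$
cm^2\le\mathcal E+C(\epsilon^2+\|a_h\|^2)+C(\eta+m)m^2. \tag{23}
$$

We next bound $a_h$. The choice of $\theta$ gives $\langle a,iA\rangle=0$, and conservation of $\|V+w\|^2$ gives $|\langle a,A\rangle|\le C(\epsilon+m(0)+m^2)$. The functions $A_+,\,iA_+,\,ie_\alpha^\pm$ form a real basis of the space containing $a_h$. Up to errors $O(\eta m)$, their products with $a$ are $\langle a,A\rangle$, $0$, $s_\alpha$ and $y_\alpha$. Hence

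$$
\|a_h\|\le C\big(b+|s|+(\eta+m)m\big). \tag{24}
$$

*Step 4: large times.* For $T_0\le T_1$, let $\Gamma=\sup_{[T_0,T_1]}m$. Integrating (21) and the second equation in (19) gives, on $[T_0,T_1]$,

$$
\mathcal E\le C\big(\epsilon^2+m(T_0)^2+\eta(T_0)\Gamma^2\big),\qquad
|s|\le C\big(\epsilon+m(T_0)+(\eta(T_0)+m_0)\Gamma\big).
$$

Substitution into (23) and (24) yields

$$
\Gamma^2\le C\big(b^2+m(T_0)^2\big)+C\big(\eta(T_0)+m_0\big)\Gamma^2,
$$

with $C$ independent of $T_0$, $T_1$ and $m_0$. Fix $T_0$ large and $m_0$ small, so that the last term can be absorbed. Estimate (22) bounds $m$ for $T\le T_0$, and also covers the case $T_1<T_0$. ∎

**Choice of the initial data.** The functions fixed by $R$ are those with real Fourier coefficients. For such a function $a$,

$$
\langle a,i\varphi\rangle=-L\sum_q\hat a_q\operatorname{Im}\hat\varphi_q .
$$

By Lemma 2(2), the $n$ functionals $\langle\,\cdot\,,i\varphi_\alpha(0)\rangle$ are therefore linearly independent on trigonometric polynomials with real Fourier coefficients. Choose such polynomials $d_1,\dots,d_n$ dual to these functionals. For $Y\in\mathbb R^n$, take

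$$
U(0)=J\Big(A(0)+\sum_\alpha Y_\alpha d_\alpha\Big). \tag{25}
$$

These data are smooth and fixed by $R$. For small $\epsilon$ and $|Y|$, they give $\theta(0)=0$, $y(0)=Y$ and $m(0)\le C|Y|$.

Lemma 3 and a continuity argument now provide constants $C_1$ and $y_0$, with $2C_1y_0<m_0$, having the following property. If $\epsilon\le y_0$, then, as long as $|y|\le y_0$, the decomposition persists and

$$
m(T)\le C_1\Big(\epsilon+\sup_{[0,T]}|y|\Big). \tag{26}
$$

By (19), $|y|'\ge\sigma|y|-C_2(\epsilon+m^2)$ for some $C_2$. Put $M=\max(1,4C_2/\sigma)$. Decrease $y_0$ so that $16C_1^2C_2y_0\le\sigma$, and require $M\epsilon<y_0$. Then (26) implies

$$
|y|'\ge\tfrac\sigma2|y|\qquad\text{whenever}\quad M\epsilon\le|y(T)|=\sup_{[0,T]}|y|\le y_0. \tag{27}
$$

*Proof of (a).* Suppose that, for every $Y$ in the closed ball $|Y|\le M\epsilon$, there is a first time $T_*(Y)\ge0$ at which $|y|=M\epsilon$. By (27) the crossing is transversal, so $T_*$ is continuous. It vanishes on the boundary sphere. Hence $Y\mapsto y(T_*(Y))$ is a continuous retraction of the ball onto its boundary, which contradicts Brouwer's theorem.

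For some $Y$, therefore, $|y(T)|<M\epsilon$ for all $T\ge0$. Equations (26), (9) and (18) give $\|w\|_\infty+|\theta'|\le C\epsilon$ for $T\ge0$. The identities $U(-T)=RU(T)$ and $V(-T)=RV(T)$ extend this to $T<0$. Finally,

$$
\|(J-J_0)A\|_\infty\le C\epsilon\sum_q|q||\hat A_q|\le C\epsilon,
$$

and the scaling (4) gives (13).

*Proof of (b).* Take $|Y|=M\epsilon$. By (27), $|y|$ increases and reaches $y_0$ no later than $T=(2/\sigma)\ln(y_0/M\epsilon)$. At that moment

$$
\min_\vartheta\|U-e^{i\vartheta}V\|=\|w\|\ge cy_0 .
$$

Since $V-J_0A=O(\epsilon)$, returning to $\psi$ proves the claim. ∎

## 5. Conclusions

Under condition (2), the spin-1 BEC with Raman-induced SOC has exact smooth and striped RWs that follow the NLS prediction with relative error $O(\epsilon)$ for all times, modulo a global phase. Their envelopes are multi-mode Akhmediev breathers, which approximate the fundamental rational RWs of every order. A finite-dimensional correction (25) of the initial state controls the modulational instability, and the conserved energy and particle number confine all remaining modes.

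The result has three limitations. The envelopes are periodic, although the period may be arbitrarily large. The solutions remain close to the background, but we do not claim that they converge to it. Finally, negative-mass carriers and carriers at metastable band minima, which also occur in [7], violate (2) and are not covered, because the coercivity used in Lemma 3 fails for them.

## Appendix A. The multi-mode breather solutions

The equation $iA_T+\frac12A_{XX}+(|A|^2-1)A=0$ has the Lax pair

$$
\Psi_X=\begin{pmatrix}\lambda&A\\-\bar A&-\lambda\end{pmatrix}\Psi,\qquad
\Psi_T=i\begin{pmatrix}\lambda^2+\frac12(|A|^2-1)&\lambda A+\frac12A_X\\-\lambda\bar A+\frac12\bar A_X&-\lambda^2-\frac12(|A|^2-1)\end{pmatrix}\Psi. \tag{A1}
$$

The vectors $\Phi_j^\pm$ solve it for $A=1$ and $\lambda=\lambda_j$. We use the standard Darboux theorem [20,21] in the following form. The function (11) solves the NLS equation, and

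$$
D(\lambda)=I-\sum_{j,l\in K}\frac{\Phi_j(G^{-1})_{jl}\Phi_l^\dagger}{\lambda+\lambda_l}
$$

maps solutions of (A1) with potential $1$ to solutions with potential $A$. Moreover,

$$
D(\lambda_j)\Phi_j=0,\qquad\det D(\lambda)=\prod_{j\in K}\frac{\lambda-\lambda_j}{\lambda+\lambda_j}. \tag{A2}
$$

*Decay.* The matrix $G$ is the Gram matrix of the independent functions $s\mapsto e^{-\lambda_js}\Phi_j$ in $L^2(0,\infty)$. It is therefore positive definite for any nonzero vectors $\Phi_j$. Thus $A$ and $D$ are smooth functions of the directions $[\Phi_j]\in\mathbb{CP}^1$, which depend on $(X,T)$ only through $e^{iq_jX-\sigma_jT}$.

It follows that $A$ and $D$ are $L$-periodic. As $T\to\pm\infty$, they converge exponentially, with all derivatives, to constants $A_\pm$ and $D_\pm(\lambda)$. For generic $\lambda$, $D_+$ conjugates the first matrix in (A1) at $A=1$ to that at $A=A_+$. Comparing determinants gives $|A_+|=1$, which proves (12).

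*Symmetries.* Let $\tau$ exchange the two components of a vector. Then $\Phi_j^\pm(-X,-T)=-\tau\Phi_j^\mp(X,T)$ and $\Phi_j^\pm(-X,T)=-\tau\overline{\Phi_j^\pm(X,T)}$. Since $z_j=\pm1$, for real $\lambda$ we obtain

$$
D(-X,-T)=\tau D(X,T)\tau,\qquad D(-X,T)=\tau\overline{D(X,T)}\tau. \tag{A3}
$$

The coefficient of $\lambda^{-1}$ in $D$ at infinity is Hermitian, and its $(1,2)$ entry is $(1-A)/2$. Hence $A(-X,-T)=\overline{A(X,T)}$ and $A(-X,T)=A(X,T)$.

*Rational limits.* Let $K=\{1,\dots,r\}$ and all $z_j=-1$. Then $\Phi_j$ is proportional to $\Phi(\lambda_j)$, where

$$
\Phi(\lambda)=\exp\left[(X+i\lambda T)\begin{pmatrix}\lambda&1\\-1&-\lambda\end{pmatrix}\right]\begin{pmatrix}1\\1\end{pmatrix}.
$$

At the origin, $D$ fixes $(1,-1)^T$ and multiplies $(1,1)^T$ by $\det D$. This gives the known height $A(0,0)=1+2\sum_j\lambda_j$ [22].

Formula (11) depends only on the span of the functions $e^{-\lambda_js}\Phi(\lambda_j)$, so we may replace them by their divided differences in $\lambda$. As $L\to\infty$, these converge, locally uniformly in $(X,T)$, to the independent functions

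$$
\frac1{j!}\,\partial_\lambda^j\big[e^{-\lambda s}\Phi(\lambda)\big]_{\lambda=1},\qquad 0\le j<r .
$$

The limit of (11) is thus the generalized Darboux formula for the RW of order $r$ [21].

For $r=1$, put $\zeta=X+i\lambda_1T$. Then

$$
A=1+2\lambda_1\frac{(u+1)(\bar u-1)}{1+|u|^2},\qquad u=\frac{\pi\cot(\pi\zeta/L)}{L(1+\lambda_1)} .
$$

This expression for $A$ is smooth in $u$ on the Riemann sphere. The function $\cot z-1/z$ is bounded for $|\operatorname{Re}z|\le\pi/2$, and $\lambda_1=1+O(L^{-2})$. Therefore $u$ lies within spherical distance $O(1/L)$ of $1/[2(X+iT)]$, uniformly for $|X|\le L/2$ and $T\in\mathbb R$. Substituting this value gives (14).

## Appendix B. The decaying solutions of the linearized equation

We prove Lemma 2. Equation (15) conserves $\langle A,\varphi\rangle$, so this product vanishes for every decaying solution. Both (15) and $R$ preserve parity, so even and odd solutions can be treated separately. By uniqueness, $\varphi(0)=R\varphi(0)$ implies $\varphi(-T)=R\varphi(T)$. Such a solution, if it decays as $T\to+\infty$, also decays as $T\to-\infty$.

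**Even solutions, and odd solutions for $\nu=1$.** In these cases (15) is the linearized NLS equation. For $1\le l\le N$, put

$$
\Psi=D(\lambda_l)\Phi_l^+,\qquad f=\Psi_1^2,\qquad g=\Psi_2^2 .
$$

From (A1), $f_X=2\lambda_lf+2A\Psi_1\Psi_2$ and $(\Psi_1\Psi_2)_X=Ag-\bar Af$. Combining these with the $T$-equation gives

$$
if_T+\tfrac12f_{XX}+(2|A|^2-1)f=A^2g .
$$

By (A3), $\bar g(X,T)=f(-X,T)$, so the same equation holds with $(f,g)$ replaced by $(\bar g,\bar f)$. Consequently,

$$
\varphi_l^{\rm even}=i(f+\bar g),\qquad\varphi_l^{\rm odd}=f-\bar g
$$

are $L$-periodic solutions of the linearized NLS equation with the indicated parities.

By (A3), the vector $D_\pm(\lambda_l)\Phi_l^+(0,0)$ has the form $(\kappa_{l\pm},-\bar\kappa_{l\pm})^T$. As $T\to\pm\infty$, we have, with all derivatives,

$$
e^{\sigma_lT}\varphi_l^{\rm even}\to2i\kappa_{l\pm}^2\cos q_lX,\qquad e^{\sigma_lT}\varphi_l^{\rm odd}\to2i\kappa_{l\pm}^2\sin q_lX. \tag{B1}
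$$

If $l\notin K$, both matrices $D_\pm(\lambda_l)$ are invertible by (A2), so $\kappa_{l\pm}\ne0$. If $l\in K$, the determinant has a simple zero at $\lambda_l$, and the kernel of $D_+(\lambda_l)$ is spanned by $\Phi_l^-$. Again $\kappa_{l+}\neq0$.

Each limit at $+\infty$, multiplied by $e^{-\sigma_lT}$, solves the linearization about $A_+$. It is therefore a nonzero real multiple of the corresponding $e_\alpha^-$. After normalization, this proves property 1. It also proves linear independence, as one sees from the slowest-decaying terms of a linear combination.

For $l\in K$, equations (A2) and (A3) give $\Psi(-X,-T)=z_l\tau\Psi(X,T)$. Thus $f(-X,-T)=g(X,T)$, and in either parity

$$
\varphi_l(-T)=-R\varphi_l(T),\qquad l\in K. \tag{B2}
$$

In particular, these solutions decay in both time directions.

Now suppose that a real combination $\varphi=\sum_lb_l\varphi_l$ of one parity satisfies $\varphi(0)=R\varphi(0)$. It must decay as $T\to-\infty$. If some $b_l$ with $l\notin K$ were nonzero, the fastest-growing such terms in (B1) could not cancel, because their wavenumbers differ. Hence only $l\in K$ occur. Then (B2) gives $\varphi(0)=-R\varphi(0)$, so $\varphi=0$ and all $b_l$ vanish. This proves property 2.

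**Odd solutions for $\nu\ne1$.** If $\nu<q_1^2/4$, there are no odd unstable profiles and nothing to prove. Otherwise, exclude the thresholds $\nu=q_j^2/4$. On odd $H^3$ functions, write (15) as

$$
\varphi_T=(\mathcal A+\mathcal B(T))\varphi,\qquad \mathcal A=-iE_0''(A_+),\qquad\|\mathcal B(T)\|_{H^3\to H^3}\le Ce^{-\sigma T}.
$$

On a mode $A_+(x_1+ix_2)\sin qX$ with $q^2>4\nu$, the flow of $\mathcal A$ conserves $(q^2-4\nu)x_1^2+q^2x_2^2$. So $\mathcal A$ generates a bounded group apart from its finitely many real eigenvalues $\pm\sigma_\alpha$.

We apply Levinson's construction. Let $\pi_\alpha$ be the spectral projector onto the eigenvalues below $-\sigma_\alpha$, and consider

$$
Z(T)=e_\alpha^-+\int_{T_2}^Te^{(T-s)(\mathcal A+\sigma_\alpha)}\pi_\alpha\mathcal BZ\,ds-\int_T^\infty e^{(T-s)(\mathcal A+\sigma_\alpha)}(1-\pi_\alpha)\mathcal BZ\,ds .
$$

The first kernel decays exponentially and the second is bounded. For large $T_2$, the right-hand side is therefore a contraction on bounded continuous $H^3$-valued functions on $[T_2,\infty)$. Its fixed point tends to $e_\alpha^-$. Extending $\varphi_\alpha=e^{-\sigma_\alpha T}Z$ to all times by the linear flow gives property 1. Linear independence follows as before.

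If property 2 fails, there is a nonzero odd solution $\varphi^\nu$ that decays exponentially in both time directions. It satisfies

$$
\mathcal M\varphi^\nu=-2\nu A\,r_\nu,\qquad\mathcal M=i\partial_T+\tfrac12\partial_X^2+|A|^2-1,\qquad r_\nu=\operatorname{Re}(\bar A\varphi^\nu).
$$

The function $r_\nu$ is not identically zero. Otherwise $\mathcal M\varphi^\nu=0$, and $\|\varphi^\nu\|$ would be conserved.

The operator $\mathcal M$ is symmetric on space-time and does not depend on $\nu$. For two such values $\nu$ and $\tilde\nu$, integration by parts gives

$$
(\nu-\tilde\nu)\int_{\mathbb R}\int_0^Lr_\nu\,r_{\tilde\nu}\,dX\,dT=0 .
$$

The functions $r_\nu$ thus form an orthogonal family of nonzero elements in the separable space $L^2((0,L)\times\mathbb R)$. Hence property 2 fails for at most countably many $\nu$. These values, together with the thresholds, form $\mathcal C$. The value $1$ is not in $\mathcal C$, by the first part of this appendix and because $q_j\ne2$. ∎
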